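# Average shadowing does not imply asymptotic average shadowing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulczycki, Kwietniak and Oprocha asked whether Blank's average shadowing property (ASP) implies the asymptotic average shadowing property (AASP) for compact dynamical systems. AASP is equivalent to Kamae's vague specification property. We show that the answer is no, both for mixing subshifts and for homeomorphisms of the 3-sphere. In both settings ASP is a Borel property while AASP is $\boldsymbol\Pi^1_2$-complete, so no Borel condition added to ASP characterizes AASP. We also settle the remaining cases of their question on measure centers: neither property passes to the measure center, and we characterize the measure centers that occur.

## 1. Introduction

A *system* $(X,f)$ is a continuous self-map of a compact metric space $(X,d)$. We normalize $\operatorname{diam}X\le1$. For sequences $\xi,\zeta$ in $X$ indexed by $\mathbb N_0$, put
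$$D(\xi,\zeta)=\limsup_{n\to\infty}\frac1n\sum_{i<n}d(\xi_i,\zeta_i).$$
We write $D(z,\xi)$ when the first sequence is the orbit of a point $z$.

A sequence $\xi$ is a *$\delta$-average pseudo-orbit* if there is $n_0$ such that the average of $d(f\xi_i,\xi_{i+1})$ over every interval of length at least $n_0$ is less than $\delta$. It is an *asymptotic average pseudo-orbit* if $\frac1n\sum_{i<n}d(f\xi_i,\xi_{i+1})\to0$. We consider three conjugacy-invariant properties.

* **ASP** (Blank [1]). For every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-average pseudo-orbit $\xi$ has a point $z$ with $D(z,\xi)<\varepsilon$.
* **AASP** (Gu [5]). Every asymptotic average pseudo-orbit $\xi$ has a point $z$ with $D(z,\xi)=0$.
* **Partial shadowing.** For every $\varepsilon>0$ there is $\delta>0$ such that every finite sequence $\xi_0,\dots,\xi_{n-1}$ with $\sum_{i<n-1}d(f\xi_i,\xi_{i+1})<\delta n$ has a point $z$ with $\sum_{i<n}d(f^iz,\xi_i)<\varepsilon n$. By Markov's inequality, this is equivalent to Yaari's definition; see [2, §2.2].

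The *measure center* of a system is the closure of the union of the supports of its invariant probability measures.

### Previous results

Kulczycki, Kwietniak and Oprocha [9] proved that AASP implies ASP for surjective systems, and Wu, Oprocha and Chen [12] removed surjectivity. The converse is asked in [9, Question 10.3]; that paper disproves it only on noncompact spaces.

Can and Trilles [3] proved that AASP is equivalent to Kamae's vague specification property [6]. They also proved that a surjective system has AASP if and only if it has ASP and is *Besicovitch complete*, meaning that $X$ is complete for the pseudometric $D$ on orbits [3, Theorem 4.4]. Can and Kulczycki [2] gave an example of a system that is not Besicovitch complete, and asked whether such a system can have partial shadowing. In September 2026, Wu, Wei and Zhang [13, (1.1)] listed ASP ⇒ AASP as the one undecided implication in the chain from specification to $\underline d$-shadowing.

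If a closed invariant set containing the measure center has ASP, or AASP, then so does the whole system [9, Theorems 5.2 and 5.5]. Question 10.1 of [9] asks whether these properties, and almost specification, pass to the measure center. The answer is yes for almost specification [12, Theorem 6.7]. Oprocha and Wu [10] proved the same for a finite-time version of ASP.

### New results

**Theorem A.** *There is a topologically mixing subshift on three symbols, with dense periodic points and positive entropy, that has ASP but not AASP. There is also a homeomorphism of $S^3$ with ASP but not AASP.*

This answers the question from [9] on the converse implication. Since ASP implies partial shadowing (Lemma 7.2), it also answers the question of Can and Kulczycki.

Let $A=\{-1,0,1\}$. Let $\mathrm{Sub}$ be the space of nonempty subshifts of $A^{\mathbb Z}$ with the Hausdorff metric, and give $\mathrm{Homeo}(S^3)$ the uniform topology. A subset of a Polish space is $\boldsymbol\Pi^1_2$ if it has the form $\{x:\forall y\,\exists z\ (x,y,z)\in B\}$, where $B$ is Borel and $y,z$ range over Polish spaces. It is *$\boldsymbol\Pi^1_2$-complete* if, in addition, every $\boldsymbol\Pi^1_2$ subset of $\mathbb N^{\mathbb N}$ is its preimage under a continuous map, called a reduction. Such a set is neither analytic nor coanalytic [7, §37].

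**Theorem B.** *In each of $\mathrm{Sub}$ and $\mathrm{Homeo}(S^3)$, the systems with ASP form an $F_{\sigma\delta}$ set, and the systems with AASP form a $\boldsymbol\Pi^1_2$-complete set. The reductions can be chosen to take values among systems with ASP.*

In particular, Besicovitch completeness in the theorem of Can and Trilles cannot be replaced by any Borel, analytic or coanalytic condition. For comparison, completely positive entropy, a well-known non-Borel dynamical property, is coanalytic [4, 11], one projective level lower.

**Theorem C.**

1. *There is a mixing subshift $(Y,\sigma)$ with dense periodic points that has partial shadowing but not ASP. Its inverse $(Y,\sigma^{-1})$ has AASP.*
2. *Up to conjugacy, the following three classes coincide: measure centers of systems with AASP; measure centers of systems with ASP; and systems with partial shadowing that equal their own measure center.*
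3. *There is a surjective system with AASP whose measure center does not have ASP.*

Part 3 answers both remaining cases of [9, Question 10.1] negatively.

### The idea

We build a slowly varying sequence $v_1v_2v_3\cdots$ out of long recognizable words in the symbols $\pm1$. We then impose one rule: a point that approximately follows $v_j,v_{j+1},\dots,v_k$ must have a proportion $1/j$ of zeros in each of these blocks. Starting late makes the tracing error small, but no starting level makes it zero. Because the rule requires consecutive levels, a pseudo-orbit can violate it only at a sparse set of places, and this gives ASP. For Theorem B, we let a tree decide when the required proportion may decrease.

## 2. Reformulations

Intervals of indices consist of integers. For $C\subset\mathbb Z$, let $\overline{\operatorname{dens}}\,C=\limsup_n|C\cap[0,n)|/n$. We call $C$ *null* if this is zero.

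Let $C\subset\mathbb N_0$ be infinite with $0\in C$. A *broken orbit with cut set $C$* is a sequence $\xi$ with $\xi_i=f\xi_{i-1}$ for all $i\notin C$. It is *$N$-broken* if $C=N\mathbb N_0$. The next two lemmas are variants of known reformulations (compare [3, 8, 9]). We include proofs.

**Lemma 2.1.** *A system has*

(a) *ASP if and only if for every $\varepsilon>0$ there is $N$ such that every $N$-broken orbit $\xi$ has a point $z$ with $D(z,\xi)<\varepsilon$;*

(b) *AASP if and only if every broken orbit $\xi$ with null cut set has a point $z$ with $D(z,\xi)=0$;*

(c) *partial shadowing if and only if for every $\varepsilon>0$ there is $N$ such that, for every $N$-broken orbit $\xi$ and every $r\ge1$, some $z$ satisfies $\sum_{i<rN}d(f^iz,\xi_i)<\varepsilon rN$.*

*Proof.* The "only if" parts are immediate. For the converses, associate to a sequence $\xi$ the $N$-broken orbit $\xi^{[N]}$ given by $\xi^{[N]}_{qN+i}=f^i\xi_{qN}$ for $0\le i<N$.

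Let $\gamma>0$. By uniform continuity there is $\beta>0$ such that $\xi$ and $\xi^{[N]}$ are $\gamma$-close on each block $[qN,(q+1)N)$ whose internal errors $d(f\xi_i,\xi_{i+1})$ are all below $\beta$. With $K=N/\beta$, it follows that
$$\sum_{i<rN}d(\xi_i,\xi^{[N]}_i)\le\gamma rN+K\sum_{i<rN-1}d(f\xi_i,\xi_{i+1}).\tag{1}$$

(a) A $\delta$-average pseudo-orbit satisfies $D(\xi,\xi^{[N]})\le\gamma+K\delta$. Choose $N$, then $\gamma$, then $\delta$.

(b) An asymptotic average pseudo-orbit $\xi$ satisfies $D(\xi,\xi^{[N]})=0$ for every $N$, by (1). Choose $n_1<n_2<\cdots$ with $2^k\mid n_k$ and
$$\sum_{i<n}d(\xi_i,\xi_i^{[2^k]})\le2^{-k}n\qquad(n\ge n_k).$$
Let $\xi'$ equal $\xi$ on $[0,n_1)$ and $\xi^{[2^k]}$ on $[n_k,n_{k+1})$. This is a broken orbit whose cuts beyond $n_m$ are multiples of $2^m$, so its cut set is null. Also $D(\xi,\xi')\le\sum_{k\ge m}2^{-k}$ for every $m$. Hence a point $z$ with $D(z,\xi')=0$ has $D(z,\xi)=0$.

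(c) Take $N$ for a given $\varepsilon<1$, and take $\gamma=\varepsilon$. For a sequence of length $n\ge N/\varepsilon$, apply (1) with $r=\lfloor n/N\rfloor$. This gives a point with total tracing error at most $(3\varepsilon+K\delta)n$. For $n<N/\varepsilon$, the point $\xi_0$ works if $\delta$ is small enough. ∎

On $A^{\mathbb Z}$ we use the shift $\sigma$ and the metric $d(x,y)=2^{-\min\{|n|:x_n\ne y_n\}}$. Put
$$\bar d(x,y)=\overline{\operatorname{dens}}\{n\ge0:x_n\ne y_n\}.$$
For a subshift $X$, a *concatenation with cut set $C$* is a sequence $w=u_1u_2\cdots\in A^{\mathbb N_0}$ in which the $u_i$ are words of $X$ and $C$ is the set of their starting positions.

**Lemma 2.2.** *For subshifts, Lemma 2.1 holds with concatenations in place of broken orbits, with $\bar d$ in place of $D$, and with the number of differing symbols in $[0,rN)$ in place of the sum in* (c).

*Proof.* The concatenations with cut set $C$ are exactly the sequences $w_i=(\xi_i)_0$, where $\xi$ is a broken orbit with cut set $C$. If $z_i\ne w_i$, then $d(\sigma^iz,\xi_i)=1$. If $i\ge l$ and $[i-l,i+l]$ contains neither a cut nor a place where $z$ and $w$ differ, then $d(\sigma^iz,\xi_i)\le2^{-l}$. Thus, for every $l$,
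$$\bar d(z,w)\le D(z,\xi)\le2^{-l}+(2l+1)\big(\bar d(z,w)+\overline{\operatorname{dens}}\,C\big).$$
The same count applies on $[0,rN)$, with the $r+1$ cuts $0,N,\dots,rN$. Finally, in (a) and (c) we may replace $N$ by any multiple, which makes the cuts as sparse as needed. ∎

## 3. Markers

For a finite or infinite binary word $s$, let $s|k$ be its prefix of length $k$.

**Lemma 3.1.** *There are integers $0=R_0<R_1<\cdots$ and, writing $I_k=[R_{k-1},R_k)$ and $L_k=|I_k|$, words $v_s\in\{-1,1\}^{I_k}$ for $k\ge1$ and $s\in\{0,1\}^k$, with the following properties.*

* (M1) *$L_k\ge R_{k-1}$ and $L_k\ge2k2^k$. Each $v_s$ is a concatenation of constant words of length $k$.*
* (M2) *Each sign occurs more than $L_k/3$ times in $v_s$.*
* (M3) *Let $s,s'\in\{0,1\}^k$. Suppose that $k\le q\le k2^k$, or that $q=0$ and $s\ne s'$. Then $v_s(n+q)\ne v_{s'}(n)$ for more than $L_k/3$ values of $n$ with $n,n+q\in I_k$.*

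*Proof.* Suppose $R_{k-1}$ has been chosen. Take independent fair signs $\omega_s(m)$ for $s\in\{0,1\}^k$ and $m\ge0$, and put $u_s(n)=\omega_s(\lfloor n/k\rfloor)$.

In each case of (M3), the event $u_s(n+q)\ne u_{s'}(n)$ has probability $1/2$. The events for $n$ and $n'$ are independent when $|n-n'|\ge q+k$. By Chebyshev's inequality, their frequency in $[0,L-q)$ tends to $1/2$ in probability as $L\to\infty$. The same holds for the events $u_s(n)=1$.

There are finitely many conditions, so for a sufficiently large multiple $L=L_k$ of $k$ some outcome satisfies them all. Translate the words $u_s|_{[0,L_k)}$ to $I_k$. ∎

Fix these words. We say that $x\in A^{\mathbb Z}$ *shows* $s\in\{0,1\}^k$ *at* $p\in\mathbb Z$ if
$$|\{n\in I_k:x_{p+n}\ne v_s(n)\}|\le L_k/6.$$
Let $P_k(x)$ be the set of $p$ at which $x$ shows some word of length $k$. To *erase* a set of coordinates means to replace the symbols there by $0$. We have three basic facts.

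* **(S1)** If $y$ is obtained from $x$ by erasing and $y$ shows $s$ at $p$, then so does $x$. If $p\in P_k(x)$, then $x$ has at least $5L_k/6$ nonzero symbols in $p+I_k$. Constant sequences show nothing.
* **(S2)** At a given $p$, a sequence shows at most one word of each length.
* **(S3)** For every finite interval $V$, we have $|P_k(x)\cap V|\le2^{-k}|V|+k$.

Fact (S1) follows from the definition and (M2). If $x$ shows $s$ at $p$ and $s'$ at $p+q$, both of length $k$, then $v_s(n+q)\ne v_{s'}(n)$ for at most $L_k/3$ values of $n$. By (M3), this gives (S2). It also shows that two elements of $P_k(x)$ in an interval of length $k2^k$ differ by less than $k$. Such an interval therefore contains at most $k$ of them, which gives (S3).

For $a\in\{0,1\}^{\mathbb N}$, let $v^a\in\{-1,1\}^{\mathbb N_0}$ equal $v_{a|k}$ on $I_k$ for every $k$. It is a concatenation of constant words with null cut set. Let $e_k(x,a)$ be the proportion of $I_k$ on which $x$ and $v^a$ differ. Since $R_k\le2L_k$,
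$$\limsup_k e_k(x,a)\le2\,\bar d(x,v^a).\tag{2}$$

A *marker subshift* is a subshift defined by a shift-invariant family of conditions, one for each pair $(p,k)\in\mathbb Z\times\mathbb N$, such that the condition for $(p,k)$

* depends only on $x|_{[p,p+R_k)}$,
* holds whenever $p\notin P_k(x)$, and
* is preserved by erasing.

A marker subshift is closed under erasing and contains the three constant sequences. In particular, it contains $0^\infty u0^\infty$ for each of its words $u$.

**Lemma 3.2.** *Every marker subshift $X$ is topologically mixing, has dense periodic points, and has positive entropy.*

*Proof.* Place words of $X$ of length at most $\ell$ on a background of zeros, with gaps of at least $3\ell$ between them. We claim that the resulting sequence $x$ lies in $X$.

Let $p\in P_k(x)$. If $p+I_k$ met $r\ge2$ of the words, it would contain at least $3(r-1)\ell\ge r\ell$ zeros and at most $r\ell$ nonzero symbols, contrary to (S1). So it meets only one word. Hence $5L_k/6\le\ell$ and $R_k\le2L_k\le3\ell$. The window $[p,p+R_k)$ therefore meets only one word, and on this window $x$ agrees with a point of $X$. This proves the claim.

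Using two words gives mixing, and repeating one word gives dense periodic points. Placing arbitrary symbols on $4\mathbb Z$ gives positive entropy. ∎

## 4. The main construction

By a *tree* we mean a set $T$ of pairs $(s,t)$ of finite binary words of equal length that is closed under taking prefixes of equal length and contains $(s,0^{|s|})$ for every $s$. Let $[T]$ be the set of pairs $(a,b)$ of infinite binary words with $(a|k,b|k)\in T$ for all $k$.

Call $T$ *rich* if for every $a\in\{0,1\}^{\mathbb N}$ there is a $b$ with infinitely many ones such that $(a,b)\in[T]$. The smallest tree, $T_0=\{(s,0^{|s|})\}$, is not rich. We write $\|t\|_i=t_1+\dots+t_i$.

**Definition.** A *run* of $x\in A^{\mathbb Z}$ is a triple $(p,j,s)$, with $p\in\mathbb Z$ and $1\le j\le|s|$, such that $x$ shows $s|i$ at $p$ for every $i$ with $j\le i\le|s|$. The run is *paid* if there is $t$ with $(s,t)\in T$ such that
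$$|\{n\in p+I_i:x_n=0\}|\ \ge\ \Big\lfloor\frac{L_i}{j+\|t\|_i}\Big\rfloor\qquad(j\le i\le|s|).\tag{3}$$
Let $X_T$ be the set of sequences all of whose runs are paid.

Erasing creates no new runs and preserves (3). So $X_T$ is a marker subshift, in which the condition for $(p,k)$ is that all runs $(p,j,s)$ with $|s|=k$ are paid.

**Theorem 4.1.** *For every tree $T$, the subshift $X_T$ has ASP. It has AASP if and only if $T$ is rich.*

With $T=T_0$ and Lemma 3.2, this proves the first statement of Theorem A.

In the proof we extend each concatenation $w$ of words of $X_T$ by zeros on the negative coordinates. Let $B_j$ be the set of $p\in\mathbb Z$ such that $w$ has an unpaid run of the form $(p,j,s)$.

**Lemma 4.2.** *If $w$ has cut set $C$, then $B_j\subset(-R_j,\infty)$, and for every $m\ge j$,*
$$\overline{\operatorname{dens}}\,B_j\le2^{-m}+R_m\,\overline{\operatorname{dens}}\,C.$$

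*Proof.* Let $(p,j,s)$ be an unpaid run. By (S1), $p+I_j$ contains a nonzero symbol, so $p>-R_j$.

If $|s|\ge m$, the run passes through level $m$, so $p\in P_m(w)$. By (S3), this set has upper density at most $2^{-m}$.

If $|s|<m$, then $[p,p+R_m)$ contains a cut. Otherwise $w$ would agree on this window with a point of $X_T$, and the run would be paid. These $p$ have upper density at most $R_m\,\overline{\operatorname{dens}}\,C$. ∎

### Step 1: $X_T$ has ASP

Let $J\le m$, and let $w$ be a concatenation with cut set $N\mathbb N_0$. Obtain $y$ from $w$ by erasing
$$J\mathbb Z\ \cup\ \bigcup_{j\le J}(B_j+I_j).$$
Let $(p,j,s)$ be a run of $y$. It is also a run of $w$.

* If $j\le J$, then $p\notin B_j$, since otherwise $y$ would vanish on $p+I_j$. So the run is paid in $w$, and hence in $y$.
* If $j>J$, each $p+I_i$ contains at least $\lfloor L_i/J\rfloor\ge\lfloor L_i/j\rfloor$ zeros of $y$. So the run is paid with $t=0^{|s|}$.

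Thus $y\in X_T$. Since $L_1+\dots+L_J=R_J$, Lemma 4.2 gives
$$\bar d(y,w)\le\frac1J+R_J\Big(2^{-m}+\frac{R_m}{N}\Big).$$
Choosing $J$, then $m$, then $N$ makes this arbitrarily small, uniformly in $w$. By Lemma 2.2, $X_T$ has ASP.

### Step 2: if $X_T$ has AASP, then $T$ is rich

Fix $a$. By Lemma 2.2 there is $x\in X_T$ with $\bar d(x,v^a)=0$. By (2), $e_k:=e_k(x,a)\to0$. Choose $j$ such that $e_k\le1/6$ for all $k\ge j$. For every $k\ge j$, the triple $(0,j,a|k)$ is then a run of $x$. Let $t^{(k)}$ pay it.

Let $b$ be a limit point of the sequences $t^{(k)}0^\infty$. Every prefix of $b$ is a prefix of $t^{(k)}$ for infinitely many $k$. Hence $(a,b)\in[T]$, and (3) holds with $p=0$ and $t=b$ for every $i\ge j$. Each zero of $x$ in $I_i$ is a disagreement with $v^a$, so
$$\frac1{j+\|b\|_i}\le e_i+\frac1{L_i}\longrightarrow0.$$
Therefore $b$ has infinitely many ones.

### Step 3: if $T$ is rich, then $X_T$ has AASP

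Let $w$ be a concatenation with null cut set. We turn $w$ into a point of $X_T$ by erasing two null sets. The first destroys most unpaid runs, and the second pays for the rest.

By Lemma 4.2, every $B_j$ is null. Choose $n_j\ge0$ such that $|(B_j+I_j)\cap[0,n)|\le2^{-j}n$ for all $n\ge n_j$, and put
$$E_1=\bigcup_{j\ge1}\big((B_j\cap[n_j,\infty))+I_j\big).$$
The $j$-th set in this union is null and has at most $2^{-j}n$ elements in $[0,n)$ for every $n$. So $\overline{\operatorname{dens}}\,E_1\le\sum_{j>m}2^{-j}$ for every $m$, and $E_1$ is null.

Call a pair $(p,j)$ *exceptional* if $p\in B_j$ and $p<n_j$. Since $B_j$ is bounded below, there are finitely many exceptional pairs for each $j$.

Fix an exceptional pair $(p,j)$. If $(p,j,s)$ and $(p,j,s')$ are runs of $w$ with $|s|\le|s'|$, then $s$ is a prefix of $s'$, by (S2). So all these words are prefixes of a single infinite word $a^{p,j}$. By richness, choose $b^{p,j}$ with infinitely many ones such that $(a^{p,j},b^{p,j})\in[T]$. Put
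$$\eta(p,j,i)=\frac1{j+\|b^{p,j}\|_i}\qquad(i\ge j).$$

For each $\varepsilon>0$, only finitely many triples satisfy $\eta(p,j,i)\ge\varepsilon$. Indeed, $j\le1/\varepsilon$; this leaves finitely many exceptional pairs; and for each pair, $\eta\to0$ as $i\to\infty$. For $n\ge0$, let
$$\theta(n)=\sup\{\eta(p,j,i):(p,j)\text{ exceptional},\ i\ge j,\ n\in p+I_i\},$$
with $\sup\emptyset=0$. Then $0\le\theta\le1$ and $\theta(n)\to0$. Put $\Theta(n)=\sum_{0\le l<n}\theta(l)$ and
$$E_2=\{n\ge0:\lfloor\Theta(n+1)\rfloor>\lfloor\Theta(n)\rfloor\}.$$
For $0\le n\le n'$,
$$|E_2\cap[n,n')|=\lfloor\Theta(n')\rfloor-\lfloor\Theta(n)\rfloor\ \ge\ \Big\lfloor\sum_{n\le l<n'}\theta(l)\Big\rfloor.\tag{4}$$
The equality in (4) shows that $E_2$ is null.

Obtain $y$ from $w$ by erasing $E_1\cup E_2$, so that $\bar d(y,w)=0$. Let $(p,j,s)$ be a run of $y$, and hence of $w$. If $p\notin B_j$, it is paid. The case $p\in B_j$ and $p\ge n_j$ cannot occur, because $y$ would vanish on $p+I_j$.

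In the remaining case $(p,j)$ is exceptional. Let $t$ be the prefix of $b^{p,j}$ of length $|s|$, so that $(s,t)\in T$. Fix $i$ with $j\le i\le|s|$, write $\eta=\eta(p,j,i)$, and let $r$ be the number of negative elements of $p+I_i$. The sequence $y$ vanishes on those elements, and $\theta\ge\eta$ on the others. By (4), the number of zeros of $y$ in $p+I_i$ is at least
$$r+\lfloor\eta(L_i-r)\rfloor\ge\lfloor\eta L_i\rfloor.$$
This is (3). Hence $y\in X_T$, and $X_T$ has AASP by Lemma 2.2. Theorem 4.1 is proved. ∎

## 5. Homeomorphisms of the sphere

**Proposition 5.1.** *There is a continuous map $X\mapsto f_X$, from the subshifts of $A^{\mathbb Z}$ containing the zero sequence to $\mathrm{Homeo}(S^3)$, such that $f_X$ has ASP if and only if $X$ does, and $f_X$ has AASP if and only if $X$ does.*

*Proof.* Let $G$ be a compactly supported diffeomorphism of $\mathbb R^2$ with a three-branch Smale horseshoe. Identify the horseshoe with $A^{\mathbb Z}$, so that $G$ acts on it as $\sigma$, and let $o$ be the zero sequence. Choose $\lambda\in(0,1)$ such that $|Gy-Gy'|\ge\lambda|y-y'|$ for all $y,y'$.

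Put $\rho_X(y)=\min\{1,\operatorname{dist}(y,X)\}$. Since $GX=X$, we have $\rho_X(Gy)\ge\lambda\rho_X(y)$. Let $h(t)=\lambda t/2$ for $t\le0$, and $h(t)=2t$ for $t\ge0$. The formula
$$H_X(y,t)=\big(Gy,\ h(t)+\rho_X(y)\big)$$
defines a homeomorphism of $\mathbb R^3$. Extend it to $S^3=\mathbb R^3\cup\{\infty\}$ by fixing $\infty$.

Consider an orbit $(y_n,t_n)$. If some $t_n$ is positive, the orbit tends to $\infty$. Otherwise $t_n\ge(\lambda/2)^nt_0$ and
$$0\ge t_{n+1}\ge(\lambda/2)^{n+1}t_0+\lambda^n\rho_X(y_0)\qquad\text{for all }n.$$
Dividing by $\lambda^n$ and letting $n\to\infty$ shows that $y_0\in X$. In this case the orbit is asymptotic to that of $(y_0,0)$.

The set $\Gamma=\{(o,t):t\ge0\}\cup\{\infty\}$ is an arc of a round circle, so $S^3/\Gamma$ is homeomorphic to $S^3$. Since $H_X(\Gamma)=\Gamma$, the map $H_X$ induces a homeomorphism $f_X$ of the quotient. The arc meets $X\times\{0\}$ in one point, so the image $\Lambda$ of $X\times\{0\}$ is a subsystem conjugate to $X$. Every forward orbit of $f_X$ is asymptotic to an orbit in $\Lambda$.

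Consequently any tracing point can be replaced by one in $\Lambda$, so ASP and AASP pass from $f_X$ to $\Lambda$. Conversely, $\Lambda$ contains all recurrent points and hence the measure center. Both properties therefore pass from $\Lambda$ to $f_X$, by the transfer theorems [9, Theorems 5.2 and 5.5] stated in the introduction.

Finally, $\rho_X$ depends continuously on $X$ in the supremum norm, and the quotient map does not depend on $X$. So $X\mapsto f_X$ is continuous. ∎

Applying the proposition to $X_{T_0}$ completes the proof of Theorem A.

## 6. Proof of Theorem B

### ASP is Borel

For positive integers $m,N,K$, let $U(m,N,K)$ be the statement that every $N$-broken orbit $\xi$ has a point $z$ with
$$\sum_{i<n}d(f^iz,\xi_i)\le\frac nm+K\qquad\text{for all }n.\tag{5}$$

**Proposition 6.1.** *A system has ASP if and only if for every $m$ there are $N,K$ such that $U(m,N,K)$ holds.*

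*Proof.* Sufficiency follows from Lemma 2.1(a). For necessity, take $N$ from that lemma for $\varepsilon=1/m$. Recording the initial point of each block identifies the space $W$ of $N$-broken orbits with the compact space $X^{\mathbb N_0}$.

Let $W_K$ be the set of $\xi\in W$ for which some $z$ satisfies (5). It is closed, being the projection of a compact set, and $W=\bigcup_KW_K$. By Baire's theorem, some $W_K$ contains a nonempty open set that restricts only the first $r$ blocks, for some $r$. Every $\xi\in W$ then differs from a member of $W_K$ in at most its first $rN$ terms. Hence $W=W_{K+rN}$. ∎

The condition $U(m,N,K)$ is closed in both $\mathrm{Sub}$ and $\mathrm{Homeo}(S^3)$. Indeed, suppose that a sequence of systems satisfying it converges. An $N$-broken orbit of the limit system is a coordinatewise limit of $N$-broken orbits of the approximating systems. A limit point of their tracing points satisfies (5). So the systems with ASP form an $F_{\sigma\delta}$ set.

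### AASP is $\boldsymbol\Pi^1_2$-complete

AASP says that for every sequence $\xi$ in the ambient space there is a point $z$ such that either $\xi$ is not an asymptotic average pseudo-orbit of the system, or $z$ belongs to the system and $D(z,\xi)=0$. The condition after the two quantifiers is Borel. So AASP is $\boldsymbol\Pi^1_2$.

Let $P\subset\mathbb N^{\mathbb N}$ be $\boldsymbol\Pi^1_2$. Let $\Omega$ be the set of binary sequences with infinitely many ones; it is homeomorphic to $\mathbb N^{\mathbb N}$. We use two standard facts: all uncountable Polish spaces are Borel isomorphic, and every analytic set is the projection of a closed set along $\mathbb N^{\mathbb N}$ [7, §§14–15]. They give a relatively closed set $F\subset\mathbb N^{\mathbb N}\times\{0,1\}^{\mathbb N}\times\Omega$ such that
$$c\in P\iff\forall a\in\{0,1\}^{\mathbb N}\ \exists b\in\Omega\quad(c,a,b)\in F.$$
Define the tree
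$$T(c)=T_0\cup\{(a|k,b|k):k\ge0,\ (c',a,b)\in F\text{ for some }c'\text{ with }c'|k=c|k\}.$$

For $b\in\Omega$, we have $(a,b)\in[T(c)]$ if and only if $(c,a,b)\in F$. The "if" part is clear. For the converse, $b|k\ne0^k$ for all large $k$, so $(c,a,b)$ is a limit of points of $F$, and $F$ is relatively closed. By Theorem 4.1,
$$c\in P\iff T(c)\text{ is rich}\iff X_{T(c)}\text{ has AASP}.$$

It remains to check continuity. A word $u$ of length $\ell$ occurs in $X_T$ if and only if $0^\infty u0^\infty\in X_T$. By (S1) and (M1), this sequence shows no word of length greater than $\ell$. So the words of length $\ell$ in $X_{T(c)}$ depend only on the first $\ell$ levels of $T(c)$, and these depend only on $c|\ell$.

Thus $c\mapsto X_{T(c)}$ is a continuous reduction, and all its values have ASP. Composing with Proposition 5.1 gives the reduction for $\mathrm{Homeo}(S^3)$. ∎

## 7. Measure centers

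### Proof of Theorem C(1)

Let
$$Y=\{x\in A^{\mathbb Z}:x_p=0\text{ whenever }p\in P_k(x)\text{ for some }k\}.$$
This is a marker subshift, so it is mixing and has dense periodic points.

*$Y$ does not have ASP.* Fix $a$ and put $v=v^a$. We claim that $\bar d(x,v)\ge1/20$ for every $x\in Y$. Otherwise, (2) gives $e_k(x,a)\le1/10$ for all large $k$.

Fix $p\ge0$. For all but at most $pL_k/k$ values of $n\in I_k$, the positions $n$ and $n+p$ lie in the same constant block of $v_{a|k}$. Hence, for large $k$,
$$|\{n\in I_k:x_{p+n}\ne v_n\}|\le\frac{L_k}{10}+\frac{pL_k}k\le\frac{L_k}6.$$
So $p\in P_k(x)$, and therefore $x_p=0$. As $p\ge0$ was arbitrary, $\bar d(x,v)=1$. This contradiction proves the claim.

For any $N$, replace each nonconstant block $v|_{[qN,(q+1)N)}$ by $0^N$. This changes $v$ on a null set and produces a concatenation with cut set $N\mathbb N_0$. By the claim and Lemma 2.2, ASP fails.

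*Tracing backwards.* Let $w\in A^{\mathbb Z}$ vanish on $[0,\infty)$ and equal a concatenation $\cdots u_2u_1$ of words of $Y$ on the negative coordinates. Let $C$ consist of $0$ and the starting positions of these words. Put
$$E=\Big\{p\in\bigcup_kP_k(w):w_p\ne0\Big\}.$$
By (S1), erasing $E$ turns $w$ into a point of $Y$. We claim that for all $m,n\ge1$,
$$|E\cap[-n,0)|\le R_m\,|C\cap[-n,0]|+2^{1-m}n.\tag{6}$$

If $p\in E\cap P_k(w)$ with $k\le m$, then $[p,p+R_m)$ contains a cut, since otherwise $w$ would agree there with a point of $Y$. This accounts for the first term.

If $P_k(w)$ meets $[-n,0)$, then $n\ge5L_k/6\ge k2^k$ by (S1) and (M1). Then (S3) gives $|P_k(w)\cap[-n,0)|\le2^{1-k}n$. Summing over $k>m$ proves (6).

If $|C\cap[-n,0]|=o(n)$, then (6) gives $|E\cap[-n,0)|=o(n)$. By Lemma 2.2, the mirror image of $Y$ has AASP. This mirror image is conjugate to $(Y,\sigma^{-1})$.

If all the $u_i$ have length $N$ and $n=rN$, then (6) shows that $u_r\cdots u_1$ differs from a word of $Y$ in at most $(2R_m/N+2^{1-m})n$ places. Choosing $m$ and then $N$ large, Lemma 2.2 gives partial shadowing. ∎

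### Proof of Theorem C(2) and C(3)

**Proposition 7.1.** *Every system $(X,f)$ with partial shadowing embeds in a system $\widehat X$ with AASP all of whose invariant measures are carried by the copy of $X$. If $f$ is surjective, so is the larger system.*

*Proof.* Say that $\omega\in X^{\mathbb N_0}$ has a *jump* at $i\ge1$ if $\omega_i\ne f\omega_{i-1}$. Let $\widehat X$ be the set of $\omega$ that have at most $1+\log_2n$ jumps in every interval of length $n$, for every $n\ge1$. Give it the shift map and the metric $\sum_l2^{-l-1}d(\omega_l,\omega'_l)$.

Having jumps at finitely many prescribed places is an open condition, so $\widehat X$ is compact. It is shift-invariant, and the shift is onto if $f$ is. The sequences without jumps form a copy of $(X,f)$.

An invariant measure gives the event "there is a jump at $1$" mass at most $(1+\log_2n)/n$ for every $n$. This mass is therefore zero, and the measure is carried by the copy of $X$.

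Let $(\omega^i)_{i\ge0}$ be a broken orbit in $\widehat X$ with null cut set, and put $\xi_i=\omega^i_0$. In an interval of length $n$ without cuts, $\xi$ has at most $1+\log_2n$ jumps. Hence the set of jumps of $\xi$ is null. By partial shadowing, there are points $z_k\in X$ with
$$2^{-k}\sum_{i<2^k}d(f^iz_k,\xi_{2^k+i})\longrightarrow0.$$
Define $\zeta_0=\xi_0$ and $\zeta_{2^k+i}=f^iz_k$ for $k\ge0$ and $0\le i<2^k$. Then $D(\zeta,\xi)=0$ as sequences in $X$. The jumps of $\zeta$ occur only at powers of two, so $\zeta\in\widehat X$.

For each fixed $l$, we have $\omega^i_l=\xi_{i+l}$ for all $i$ outside a null set. It follows that the shift orbit of $\zeta$ is at $D$-distance zero from $(\omega^i)$. By Lemma 2.1(b), $\widehat X$ has AASP. ∎

The next lemma is in the spirit of the theorem of Oprocha and Wu [10].

**Lemma 7.2.** *If $(X,f)$ has ASP, then both $X$ and its measure center $Z$ have partial shadowing.*

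*Proof.* Given $\varepsilon$, take $N$ from Lemma 2.1(a). Let $\xi$ be an $N$-broken orbit and let $n=rN$. Repeating $\xi_0,\dots,\xi_{n-1}$ periodically gives an $N$-broken orbit $\xi'$. Choose $z$ with $D(z,\xi')<\varepsilon$.

Let $\mu$ be a weak limit point of the measures $\frac1q\sum_{l<q}\delta_{f^{ln}z}$. Then
$$\int\frac1n\sum_{i<n}d(f^iy,\xi_i)\,d\mu(y)<\varepsilon.$$
The measure $\mu$ is $f^n$-invariant. So $\frac1n\sum_{i<n}f^i_*\mu$ is $f$-invariant, and $\mu$ is carried by $Z$. Hence some $y\in Z$ satisfies $\sum_{i<n}d(f^iy,\xi_i)<\varepsilon n$. Lemma 2.1(c) now applies to both $X$ and $Z$. ∎

Since AASP implies ASP [12], the first class in Theorem C(2) is contained in the second. A measure center is its own measure center, so Lemma 7.2 places the second class in the third. Proposition 7.1 places the third in the first. This proves C(2).

Finally, $Y$ has dense periodic points, so it equals its own measure center. The system $\widehat Y$ is surjective and has AASP. Its measure center is conjugate to $Y$, which does not have ASP. This proves C(3). ∎
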